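\documentclass[a4paper]{amsart}

\usepackage{hyperref}

\newcommand{\Dt}{{\Delta t}}
\newcommand{\R}{\mathbb R}
\newcommand{\Oh}{\mathcal O}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\jap}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Operator splitting for KdV: a short proof]{A short proof of
convergence of operator splitting for the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the error estimates of Holden, Karlsen, Risebro,
and Tao for Godunov and Strang splitting of the KdV equation. After
conjugation with the Airy group, the splitting approximation solves the
same equation as the exact solution, except that the time appearing in the
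nonlinearity is replaced by a step function. One energy estimate for this
equation gives both convergence rates.
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation
\begin{equation}\label{eq:kdv}
  u_t=uu_x-u_{xxx},\qquad u|_{t=0}=u_0\in H^s(\R),
\end{equation}
combines two equations that are easy to solve separately: the Airy equation
$u_t=-u_{xxx}$ and the Burgers equation $u_t=uu_x$. Operator splitting
approximates $u$ by running their flows in turn over short time steps
$\Dt$. The Burgers flow forms shocks, so a convergence proof must show that
a fixed small step can be repeated up to a given time $T$ without breakdown.

The method was applied to \eqref{eq:kdv} by Tappert \cite{Tappert} and
studied further in \cite{HKR}. Convergence was proved by Holden, Karlsen,
Risebro, and Tao \cite{HKRT}. They extend the approximation to a function
$v(t,\tau)$ of two time variables and show that, for small $\Dt$ and all
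$t\in[0,T]$,
\begin{align}
  \norm{v(t,t)-u(t)}_{H^{s-3}}&\le K\Dt
  &&\text{for Godunov splitting, $s\ge5$,}\label{eq:HKRT1}\\
  \norm{v(t,t)-u(t)}_{H^{s-9}}&\le K\Dt^2
  &&\text{for Strang splitting, $s\ge17$.}\label{eq:HKRT2}
\end{align}
Holden, Lubich, and Risebro \cite{HLR} found a simpler proof, the simplest
known to us, which covers a class of equations with Burgers nonlinearity.
For the KdV equation it gives second order convergence in $H^{s-5}$ at the
grid times, for integers $s\ge6$, with the two flows in the opposite order.
Following \cite{JahnkeLubich,Lubich}, they expand one step of the exact and
of the split flow, and bound the resulting one- and two-dimensional
quadrature errors by commutators. The local errors are then summed using
the Lipschitz continuity of the KdV flow. Both \cite{HKRT} and \cite{HLR}
have to propagate a uniform $H^s$ bound for the approximation together with
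an error bound in a weaker norm. For filtered schemes and rough data, see
\cite{RoussetSchratz}.

Here we prove \eqref{eq:HKRT1} in Theorem~\ref{thm:godunov}. In
Theorem~\ref{thm:strang} we prove \eqref{eq:HKRT2}, in the stronger norm
$H^{s-5}$ and for all real $s\ge7$. The idea is as follows. Once the Airy
flow is factored out, the exact solution $U$ and the approximation $V$
satisfy
\begin{equation*}
  \dot U=N_t(U,U),\qquad \dot V=N_{\theta(t)}(V,V),
\end{equation*}
with the same bilinear map $N$ and a step function $\theta(t)=t+\Oh(\Dt)$.
Thus $U$ solves the second equation up to $\Oh(\Dt)$, and stability of that
equation gives \eqref{eq:HKRT1}. For Strang splitting, $\theta(t)-t$ has
mean zero over each full step. Adding one explicit term of size $\Dt^2$ to
$U$ then reduces the residual to $\Oh(\Dt^2)$, and the same stability lemma
gives \eqref{eq:HKRT2}. Since the residuals involve only the exact
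solution, no $H^s$ bound for the approximation is needed. Nor do we need
local error estimates, expansions of the Burgers flow, or stability of the
KdV flow.

The ingredients have a history. The change of variables goes back in
numerical analysis to Lawson \cite{Lawson}. Hofmanov\'a and Schratz
\cite{HofmanovaSchratz} use it, together with the Fourier form of
\eqref{eq:leibniz} below, to construct an integrator for the KdV equation.
Gy\"ongy and Krylov \cite{GyongyKrylov} write splitting schemes for linear
parabolic problems as a single evolution equation, by a time change, and
gain powers of $\Dt$ by integrating by parts in time. Our correction term
is of the same kind. Comparing a nonlinear scheme with a corrected exact
solution is a device of Strang \cite{Strang}, and Lemma~\ref{lem:energy} is
a form of the usual energy inequality for quasilinear hyperbolic equations
\cite{Kato75}. Our contribution is the short argument obtained by
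combining them.

Section~\ref{sec:splitting} derives the equation for $V$, proves its
stability, and treats Godunov splitting. Section~\ref{sec:strang} treats
Strang splitting.

\section{Operator splitting}\label{sec:splitting}

All functions of $x$ are real-valued, and Sobolev indices are real numbers.
We write $\partial=\partial_x$, $\jap{\xi}=(1+\xi^2)^{1/2}$, and
$\norm{f}_k=\Vert\jap{\xi}^k\hat f\Vert_{L^2}$ for the norm of
$H^k=H^k(\R)$. The $L^2$ inner product is $(\cdot,\cdot)$, and a dot denotes
a time derivative. Recall that $H^k$ is an algebra for $k\ge1$, and that
$\norm{f}_{L^\infty}+\Vert\hat f\Vert_{L^1}\le C\norm{f}_1$.

Let $A=-\partial^3$ and $B(f)=ff_x$, with flows $\Phi_A$ and $\Phi_B$. The
Airy flow $\Phi_A(t)=e^{tA}$ is a strongly continuous unitary group on
every $H^k$, and it commutes with Fourier multipliers. We quote only the
two classical existence theorems that are needed to state the problem.
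\begin{itemize}
\item[({\bf a})] If $s\ge2$ and $u_0\in H^s$, then \eqref{eq:kdv} has a
  unique solution $u\in C([0,T];H^s)$ for every $T>0$; see
  \cite{BonaSmith,Kato79}.
\item[({\bf b})] If $k\ge2$ and $R>0$, there is $\delta(k,R)>0$ such that
  the Burgers equation with data $\norm{f}_k\le R$ has a solution in
  $C([0,\delta];H^k)\cap C^1([0,\delta];H^{k-1})$. Solutions in this class
  are unique on any time interval; see \cite{Kato75} and
  \cite[Ch.~4]{BCD}.
\end{itemize}
By uniqueness, $\Phi_B$ does not depend on the index $k$ used to construct
it.

Fix $T>0$, $s\ge5$, and $u_0\in H^s$, and put
$M=\max_{[0,T]}\norm{u(t)}_s$. Constants denoted by $C$ depend only on the
Sobolev indices, and constants denoted by $K$ only on $s$, $T$, and $M$.
Let $0<\Dt\le1$ and $t_n=n\Dt$. The Godunov approximation of \cite{HKRT} is
given by $v(0,0)=u_0$ and
\begin{equation}\label{eq:godunov}
  v(t,\tau)=\Phi_A(\tau-t_n)\Phi_B(t-t_n)v(t_n,t_n),
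  \qquad t,\tau\in[t_n,t_{n+1}].
\end{equation}

\subsection{Freezing the time variable}

Fix the time $\bar t\in(0,T]$ at which the error is to be measured. As for
a Riemann sum, choose a partition $0=r_0<\dots<r_m=\bar t$ with
$r_j-r_{j-1}\le\Dt$, and tags $c_j\in[r_{j-1},r_j]$. Consider the scheme
\begin{equation}\label{eq:scheme}
  v_0=u_0,\qquad
  v_j=\Phi_A(r_j-c_j)\,\Phi_B(r_j-r_{j-1})\,\Phi_A(c_j-r_{j-1})\,v_{j-1}.
\end{equation}
If the partition consists of $\bar t$ and the points $t_n<\bar t$, and
$c_j=r_{j-1}$, then $v_m$ is the value $v(\bar t,\bar t)$ of
\eqref{eq:godunov}. Strang splitting will correspond to another choice.

For $a\in\R$ define the symmetric bilinear map
\begin{equation*}
  N_a(f,g)=\tfrac12\,e^{-aA}\,\partial\big(e^{aA}f\cdot e^{aA}g\big),
\end{equation*}
so that $N_a(f,f)=e^{-aA}B(e^{aA}f)$. Then $U(t)=e^{-tA}u(t)$ satisfies
\begin{equation}\label{eq:U}
  \dot U=N_t(U,U),\qquad U(0)=u_0.
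\end{equation}
Let $\theta(t)=c_j$ on the $j$th subinterval, so that
$\abs{\theta(t)-t}\le\Dt$, and consider
\begin{equation}\label{eq:V}
  \dot V=N_{\theta(t)}(V,V),\qquad V(0)=u_0.
\end{equation}
Here $V$ is continuous, and the equation is imposed on each subinterval. On
$[r_{j-1},r_j]$ it says precisely that $e^{c_jA}V$ solves the Burgers
equation. Hence
\begin{equation*}
  V(r_j)=e^{-c_jA}\,\Phi_B(r_j-r_{j-1})\,e^{c_jA}\,V(r_{j-1}),
\end{equation*}
which is \eqref{eq:scheme} for $v_j=e^{r_jA}V(r_j)$. Consequently, if $V$
exists in $H^k$ on $[0,\bar t\,]$, then the scheme is well defined and
\begin{equation}\label{eq:error}
  \norm{v_m-u(\bar t)}_k=\norm{V(\bar t)-U(\bar t)}_k.
\end{equation}

\subsection{The KdV equation}

We first record how $N_a$ depends on $a$. Set
\begin{equation*}
  N^{(j)}_a(f,g)=(3\partial)^jN_a(\partial^jf,\partial^jg),\qquad j=0,1,2.
\end{equation*}

\begin{lemma}\label{lem:N}
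Let $k\ge0$ and $f,g\in H^{k+2j+1}$. Then $a\mapsto N_a(f,g)$ is a $C^j$
map into $H^k$, its $j$th derivative is $N^{(j)}_a(f,g)$, and
\begin{equation}\label{eq:N}
  \Vert N^{(j)}_a(f,g)\Vert_k\le C\norm{f}_{k+2j+1}\norm{g}_{k+2j+1}.
\end{equation}
\end{lemma}

\begin{proof}
The bound holds because $H^{k+j+1}$ is an algebra. Together with the strong
continuity of $e^{aA}$, this also shows that $N^{(j)}_a(f,g)$ is jointly
continuous in $(a,f,g)$ in these norms. Now let $f,g$ be Schwartz
functions, and put $\phi=e^{aA}f$ and $\psi=e^{aA}g$. Leibniz' rule gives
\begin{equation}\label{eq:leibniz}
  -A(\phi\psi)+(A\phi)\psi+\phi(A\psi)=3\,\partial(\phi_x\psi_x).
\end{equation}
Therefore $\frac{d}{da}N_a(f,g)=3\partial N_a(f_x,g_x)$, and by iteration
$\frac{d}{da}N^{(j-1)}_a(f,g)=N^{(j)}_a(f,g)$. Integrated in $a$, these
identities extend by density to the stated $f$ and $g$.
\end{proof}

In particular, \eqref{eq:U} shows that
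\begin{equation}\label{eq:Ureg}
  U\in C([0,T];H^s)\cap C^1([0,T];H^{s-1}),\qquad
  \norm{U}_s\le M,\quad \Vert\dot U\Vert_{s-1}\le CM^2.
\end{equation}

Next comes the energy inequality. We truncate the Sobolev weight so that it
can be used for solutions that are only known to lie in $H^k$.

\begin{lemma}\label{lem:energy}
Let $k\ge2$ and $L\ge1$, and let $P$ be the Fourier multiplier with symbol
$p(\xi)=\min\{\jap{\xi}^k,L\}$. For $f\in H^k$, $g\in H^{k+1}$, and
$w=f-g$,
\begin{equation*}
  \abs{\big(Pw,\,P(N_a(f,f)-N_a(g,g))\big)}
  \le C\big(\norm{f}_k+\norm{g}_{k+1}\big)\norm{w}_k^2,
\end{equation*}
with $C$ independent of $a$ and $L$.
\end{lemma}

\begin{proof}
Replacing $f,g$ by $e^{aA}f,e^{aA}g$, we may take $a=0$. Then
\begin{equation*}
  P(ff_x-gg_x)=P(g_xw)+f(Pw)_x+Q,\qquad Q=P(fw_x)-fPw_x.
\end{equation*}
Note that $\norm{Pw}_0\le\norm{w}_k$. For the first two terms we have
\begin{gather*}
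  \norm{P(g_xw)}_0\le\norm{g_xw}_k\le C\norm{g}_{k+1}\norm{w}_k,\\
  \abs{(Pw,f(Pw)_x)}=\tfrac12\abs{(Pw,f_xPw)}\le C\norm{f}_k\norm{w}_k^2.
\end{gather*}
Up to a constant factor,
$\hat Q(\xi)=\int(p(\xi)-p(\eta))\,\eta\,\hat f(\xi-\eta)\hat w(\eta)\,d\eta$.
Truncation does not increase differences, so the mean value theorem gives
\begin{equation*}
  \abs{p(\xi)-p(\eta)}\abs{\eta}
  \le\abs{\jap{\xi}^k-\jap{\eta}^k}\abs{\eta}
  \le C\big(\jap{\xi-\eta}^k\abs{\eta}+\abs{\xi-\eta}\jap{\eta}^k\big).
\end{equation*}
By Young's inequality for convolutions, and since $k\ge2$,
\begin{equation*}
  \norm{Q}_0\le C\big(\norm{f}_k\Vert\widehat{w_x}\Vert_{L^1}
  +\Vert\widehat{f_x}\Vert_{L^1}\norm{w}_k\big)\le C\norm{f}_k\norm{w}_k.
  \qedhere
\end{equation*}
\end{proof}

It follows that a good approximate solution of \eqref{eq:V} keeps $V$ close
to itself, and thereby prevents breakdown.

\begin{lemma}\label{lem:stability}
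Let $k\ge2$ and $R>0$. There is a constant $K_0$, depending only on $k$,
$R$, and $T$, with the following property. Let
$Y\in C([0,\bar t\,];H^{k+1})$ be piecewise $C^1$ with values in $H^k$, put
$F=N_\theta(Y,Y)-\dot Y$, and suppose that
\begin{equation*}
  Y(0)=u_0,\qquad \norm{Y(t)}_{k+1}\le R,\qquad
  \norm{F(t)}_k\le\varepsilon<1/K_0.
\end{equation*}
Then \eqref{eq:V} has a solution $V\in C([0,\bar t\,];H^k)$, and
$\norm{V(t)-Y(t)}_k\le K_0\varepsilon$ on $[0,\bar t\,]$.
\end{lemma}

\begin{proof}
By ({\bf b}), $V$ exists in $H^k$ for a short time. The difference $W=V-Y$
is piecewise $C^1$ with values in $L^2$, and
\begin{equation*}
  \dot W=N_\theta(V,V)-N_\theta(Y,Y)+F,\qquad W(0)=0.
\end{equation*}
Consider an interval starting at $0$ on which $V$ exists and
$\norm{W}_k\le1$. There $\norm{V}_k\le R+1$, and Lemma~\ref{lem:energy}
yields
\begin{equation*}
  \frac{d}{dt}\norm{PW}_0^2
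  \le2C(2R+1)\norm{W}_k^2+2\varepsilon\norm{W}_k
  \le\lambda\norm{W}_k^2+\varepsilon^2,
\end{equation*}
where $\lambda=2C(2R+1)+1$. Integrate and let $L\to\infty$ to get
\begin{equation*}
  \norm{W(t)}_k^2\le T\varepsilon^2+\lambda\int_0^t\norm{W(r)}_k^2\,dr.
\end{equation*}
Gronwall's inequality gives $\norm{W}_k\le K_0\varepsilon<1$ with
$K_0=(Te^{\lambda T})^{1/2}$. By continuity, $\norm{W}_k$ therefore never
reaches $1$, and these bounds hold as long as $V$ exists. Since
$\norm{V}_k\le R+1$, we can always use ({\bf b}) to continue $V$ by the
fixed time $\delta(k,R+1)$ or to the next partition point, whichever comes
first. Hence $V$ exists on $[0,\bar t\,]$.
\end{proof}

Now take $k=s-3\ge2$ and $Y=U$. By \eqref{eq:U} and Lemma~\ref{lem:N}, the
residual is
\begin{equation*}
  F=N_\theta(U,U)-N_t(U,U)=\int_t^{\theta(t)}N^{(1)}_a(U(t),U(t))\,da,
\end{equation*}
so $\norm{F}_{s-3}\le CM^2\Dt$. Lemma~\ref{lem:stability} shows that, for
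$\Dt$ below a threshold depending only on $s$, $T$, and $M$,
\begin{equation}\label{eq:first}
  \norm{V(t)-U(t)}_{s-3}\le K\Dt,\qquad t\in[0,\bar t\,].
\end{equation}
Neither the threshold nor $K$ depends on $\bar t$, the partition, or the
tags. In view of \eqref{eq:error}, this proves the first result.

\begin{theorem}\label{thm:godunov}
Let $T>0$, $s\ge5$, and $u_0\in H^s(\R)$. There are $\Dt_0>0$ and $K$,
depending only on $s$, $T$, and $u_0$, such that for $\Dt\le\Dt_0$ the
Godunov approximation \eqref{eq:godunov} is well defined and
\begin{equation*}
  \norm{v(t,t)-u(t)}_{H^{s-3}}\le K\Dt,\qquad t\in[0,T].
\end{equation*}
\end{theorem}

\begin{remark}\label{rem:offdiagonal}
The values of $v$ off the diagonal exist as well. Each comes from a
diagonal value, which is bounded in $H^{s-3}$ by \eqref{eq:first}, through
one Airy step and one Burgers step of length at most $\Dt$, so
{\rm({\bf b})} applies. The same holds for Strang splitting below. The
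choice $c_j=r_j$ gives Theorem~\ref{thm:godunov} with the two flows
interchanged.
\end{remark}

\section{Strang splitting}\label{sec:strang}

Let $t_{n+1/2}=t_n+\Dt/2$. The Strang approximation of \cite{HKRT} is given
by $v(0,0)=u_0$ and
\begin{equation}\label{eq:strang}
  v(t,\tau)=
  \begin{cases}
    \Phi_A(\tau-t_n)\Phi_B(t-t_n)v(t_n,t_n),\\
    \Phi_B(t-t_{n+1/2})\Phi_A(\tau-t_{n+1/2})v(t_{n+1/2},t_{n+1/2}),
  \end{cases}
\end{equation}
on the squares $[t_n,t_{n+1/2}]^2$ and $[t_{n+1/2},t_{n+1}]^2$,
respectively. Thus $v(\bar t,\bar t)$ is the value $v_m$ of
\eqref{eq:scheme} when the partition consists of $\bar t$ and the multiples
of $\Dt/2$ below $\bar t$, and the tags are alternately left and right
endpoints, beginning with a left one. Put
\begin{equation*}
  \rho(t)=\int_0^t(\theta(r)-r)\,dr.
\end{equation*}
On a full step $[t_n,t_{n+1}]\subset[0,\bar t\,]$ we have $\theta=t_n$ on
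the first half and $\theta=t_{n+1}$ on the second, so $\theta(r)-r$ has
integral zero. Hence $\rho(t_n)=0$ whenever $t_n\le\bar t$. Since
$\abs{\dot\rho}\le\Dt$, we obtain
\begin{equation}\label{eq:rho}
  \abs{\rho(t)}\le\Dt^2,\qquad t\in[0,\bar t\,].
\end{equation}
This is the only property of Strang splitting that we use.

The leading part of the residual of $U$ is $\dot\rho\,G$, where
$G(t)=N^{(1)}_t(U(t),U(t))$. To remove it, we compare $V$ with
\begin{equation*}
  Y=U+\rho\,G.
\end{equation*}
By Lemma~\ref{lem:N}, \eqref{eq:Ureg}, and the product rule, $G$ belongs to
$C([0,T];H^{s-3})\cap C^1([0,T];H^{s-5})$, with
\begin{equation*}
  \dot G=N^{(2)}_t(U,U)+2N^{(1)}_t(U,\dot U),\qquad
  \norm{G}_{s-3}+\Vert\dot G\Vert_{s-5}\le K.
\end{equation*}
Thus $Y$ is continuous in $H^{s-3}$ and piecewise $C^1$ in $H^{s-5}$, with
$Y(0)=u_0$ and $\norm{Y}_{s-3}\le K$. Using $\dot\rho=\theta-t$ and
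bilinearity, we find that its residual $F=N_\theta(Y,Y)-\dot Y$ equals
\begin{equation*}
  \Big[N_\theta(U,U)-N_t(U,U)-(\theta-t)N^{(1)}_t(U,U)\Big]
  +\rho\,\Big[N_\theta(2U+\rho G,G)-\dot G\Big].
\end{equation*}
The first bracket is the Taylor remainder
$\int_t^{\theta}(\theta-a)N^{(2)}_a(U(t),U(t))\,da$, whose $H^{s-5}$ norm
is at most $CM^2\Dt^2$ by \eqref{eq:N}. The second bracket has $H^{s-5}$
norm at most $K$, by \eqref{eq:N} and the bounds on $G$. So \eqref{eq:rho}
gives
\begin{equation}\label{eq:residual}
  \norm{F(t)}_{s-5}\le K\Dt^2.
\end{equation}
If $s\ge7$, Lemma~\ref{lem:stability} applies with $k=s-5$. For small $\Dt$
it yields
\begin{equation*}
  \norm{V-U}_{s-5}\le\norm{V-Y}_{s-5}+\abs{\rho}\norm{G}_{s-5}\le K\Dt^2
  \quad\text{on $[0,\bar t\,]$}.
\end{equation*}
The constants are again independent of $\bar t$, and \eqref{eq:error}
completes the proof of the second result.

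\begin{theorem}\label{thm:strang}
Let $T>0$, $s\ge7$, and $u_0\in H^s(\R)$. There are $\Dt_0>0$ and $K$,
depending only on $s$, $T$, and $u_0$, such that for $\Dt\le\Dt_0$ the
Strang approximation \eqref{eq:strang} is well defined and
\begin{equation*}
  \norm{v(t,t)-u(t)}_{H^{s-5}}\le K\Dt^2,\qquad t\in[0,T].
\end{equation*}
In particular, \eqref{eq:HKRT2} holds for every $s\ge17$.
\end{theorem}

\begin{remark}
If each $c_j$ is the midpoint of its subinterval, then \eqref{eq:scheme} is
the scheme of \cite{HLR}. In this case $\rho(r_j)=0$ for all $j$, so
\eqref{eq:rho} and the second order estimate hold for arbitrary variable
steps of length at most $\Dt$.

For both versions of Strang splitting the estimate also holds when $s=5$ or
$s=6$. Indeed, \eqref{eq:first} and \eqref{eq:residual} require only
$s\ge5$. Hence $V+Y$ is bounded in $H^2$, and $W=V-Y$ solves
$\dot W=N_\theta(V+Y,W)+F$. For $k=s-5\in\{0,1\}$, integration by parts
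gives $\abs{(w,(bw)_x)_{H^k}}\le C\norm{b}_2\norm{w}_k^2$ for $b,w\in H^2$.
Therefore $\frac{d}{dt}\norm{W}_k^2\le K\norm{W}_k^2+K\Dt^4$, and
Gronwall's inequality gives $\norm{W}_k\le K\Dt^2$. This recovers the
second order estimate of \cite{HLR} for the KdV equation in its whole
range.
\end{remark}

\end{document}
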